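# Counting origamis of Mumford curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** An origami is a covering of an elliptic curve branched over one point. Over a $p$-adic field it is called a $p$-adic origami if both curves are Mumford curves. The normal ones were classified by Kremer, but in each genus they are finite in number over a given base curve. We show that for every odd prime $p$, every Tate curve and every ramification type a positive proportion of all origamis are $p$-adic origamis, with a lower bound depending only on the ramification type. The main tool is a glueing theorem with exact multiplicities, valid for every degree and every monodromy group. For genus two and one ramification point we classify all $p$-adic origamis and find that their proportion tends to $\frac59\cdot\frac{p+3}{p+1}$.

## 1. Introduction

An origami is a finite covering $X\to E$ of an elliptic curve whose only branch point is the origin. Over $\mathbb C$ it is a surface glued from copies of a parallelogram, and varying $E$ produces a curve in moduli space, its origami-curve. If we fix the genus $g$ and the indices of the $n$ ramification points, the number of origamis of degree at most $D$ grows like $D^{2g+n-1}$ (Zorich [Zo], Eskin and Okounkov [EO]). Over $\mathbb C_p$ only the Mumford curves have a Schottky uniformization [GvdP]. Kremer [Kr] asked which origamis consist of such curves, and classified the normal ones by means of discontinuous groups.

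A normal origami of genus $g\geq2$ has degree at most $4(g-1)$, so almost all origamis are not normal. A primitive origami of large degree and fixed genus has alternating or symmetric monodromy group. Thus the results on reduction which need a group of order prime to $p$ (Beckmann [Be]), or not divisible by $p^2$ (Wewers [We]), do not apply. Coverings can be lifted from their reductions if they are tame [ABBR], or if their local degrees are not divisible by $p^2$ (Brezner and Temkin [BT]; see also Henrio [He] and Hippold [Hi]). Coverings of Mumford curves have been related to tropical Hurwitz numbers by Bradley [Br].

In Section 2 we attach to a $p$-adic origami its *reduction*. This consists of a graph together with a rational function and a differential on each component of the special fibre. The differentials form a twisted differential as in [BCGGM] and [TT], and their valuations are the different function of Cohen, Temkin and Trushin [CTT]. The possible reductions form a scheme over the residue field. In Section 3 we prove that an isolated point of length $l$ of this scheme is the reduction of exactly $l$ origamis. There is no hypothesis on $p$, the degree, the local degrees or the Tate parameter.

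After some preparations in Section 4 we obtain our main result in Section 5 (Theorem 5.3). For every ramification type there is a constant $c>0$ such that, for every odd $p$ and every Tate curve $E$,
$$\liminf_{D\to\infty}\ \frac{\#\{p\text{-adic origamis over }E\text{ of degree}\le D\}}{\#\{\text{origamis over }E\text{ of degree}\le D\}}\ \geq\ c .$$
For simple ramification we also count the origamis with a given cubic reduction graph. The answer involves the flow polynomial of the graph, and for $p=5$ their existence is equivalent to Tutte's 5-flow conjecture.

In Section 6 we study origamis with a single ramification point. For $p>2g$ we classify them in every genus, apart from those belonging to a set of flows of density zero. In genus two no exception is needed. Section 7 gives the complete list for all odd $p$, and shows that the above quotient converges to
$$\frac59\cdot\frac{p+3}{p+1}$$
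for every Tate curve. Here $\frac59$ is the proportion of square-tiled surfaces with two horizontal cylinders [Zo], so wild reduction makes Mumford curves more frequent than these surfaces. For the other ramification types we do not prove that the limit exists. The obstacle is described in Section 8.

## 2. The reduction of a $p$-adic origami

Let $K$ be a complete algebraically closed extension of $\mathbb Q_p$, for example $\mathbb C_p$. We write $\mathcal O$ for its ring of integers, $k$ for its residue field and $\operatorname{val}$ for its real valuation, with $\operatorname{val}(p)=1$. Fix a Tate curve $E=K^\times/q^{\mathbb Z}$ with $\tau:=\operatorname{val}(q)>0$. As $\mathcal O^\times$ is divisible we can choose a multiplicative section $r\mapsto\varpi^r$ of the valuation with $\varpi^\tau=q$.

Fix $g\geq2$ and positive integers $\mu=(m_1,\dots,m_n)$ with sum $2g-2$.

**Definition 2.1.** An *origami* is a connected smooth projective curve $X$ with distinct points $x_1,\dots,x_n$ and a finite map $f:X\to E$, such that $f(x_i)=0$ and $f^*(dz/z)$ has divisor $\sum m_ix_i$. It is a *$p$-adic origami* if $X$ is a Mumford curve.

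We count each origami with weight $1/|\mathrm{Aut}|$. Let $N(D)$ be the number of origamis of degree at most $D$, and $M(D)$ the number of $p$-adic origamis among them. The first number is independent of $E$ and $K$, and by [Zo] and [EO]
$$N(D)\sim c_\mu D^{2g+n-1}\quad\text{with }c_\mu>0,\qquad c_{(2)}=\pi^4/960. \tag{1}$$

A *graph* will be a connected graph $G$ of first Betti number $g$, with $n$ numbered legs. An *edge at $v$* is an oriented edge $e$ starting at the vertex $v$, so a loop counts twice. Its reverse is $\bar e$. We require at least three edges and legs at each vertex. Sums and products over all edges count each unoriented edge once. A *flow* is a family of integers $\alpha_e=-\alpha_{\bar e}$ with $\sum_{e\text{ at }v}\alpha_e=0$ for all $v$. The flows form a lattice $H\cong\mathbb Z^g$, and they vanish on separating edges.

**Definition 2.2.** A *type* $T$ consists of a graph $G$, a flow $\alpha$, positive edge lengths $\ell_e\in\operatorname{val}(K^\times)$ and *levels* $\lambda(v)\in\operatorname{val}(K^\times)$, such that:

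i) For each edge $e$ from $v$ to $w$ the slope $\kappa_e=(\lambda(w)-\lambda(v))/\ell_e$ is an integer, and at each vertex
$$\sum_{e\text{ at }v}(\kappa_e-1)+\sum_{i\text{ at }v}m_i=-2 .$$

ii) For each edge $e$ at $v$ we have $\operatorname{val}(\alpha_e)\geq\lambda(v)$, with equality if $\kappa_e=0$.

iii) Along each closed path, and each path between two legs, $\sum\alpha_e\ell_e\in\tau\mathbb Z$.

For an edge $e$ at $v$ let $a_e\in k$ be the residue class of $\alpha_e\varpi^{-\lambda(v)}$. It vanishes if $\kappa_e>0$, by ii) at the other end of $e$.

**Definition 2.3.** A *glueing datum* of type $T$ assigns to each vertex $v$ a projective line over $k$, with distinct points $P_e$ and $x_i$ for the edges and legs at $v$, and on this line

- a differential $\omega_v$ with divisor $\sum(\kappa_e-1)P_e+\sum m_ix_i$ and residue $a_e$ at $P_e$,
- a function $u_v$ with divisor $\sum\alpha_eP_e$ and $u_v(x_i)=1$.

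To each edge it assigns $t_e=t_{\bar e}\in k^\times$. If $c_ez_e^{\kappa_e}\,dz_e/z_e$ and $b_ez_e^{\alpha_e}$ are the leading terms of $\omega_v$ and $u_v$ in a local parameter $z_e$ at $P_e$, we require
$$c_{\bar e}=-c_et_e^{\kappa_e},\qquad b_{\bar e}=b_et_e^{\alpha_e}. \tag{2}$$
Under a change of parameters $t_e$ is rescaled like $z_ez_{\bar e}$.

The pointed lines with differentials and functions having the prescribed divisors, together with the $t_e$, form a smooth $k$-scheme. The conditions on residues and values and the equations (2) define a closed subscheme $\mathcal G(T)$ of it. It need not be reduced.

**Proposition 2.4.** *Every $p$-adic origami determines a type $T$ and a point of $\mathcal G(T)$, its* reduction. *Its degree $d$ satisfies*
$$d\tau=\sum_e\alpha_e^2\ell_e,\qquad |\alpha_e|\le d. \tag{3}$$

*Proof.* Let $G$ be the dual graph of the stable model of $(X,x_1,\dots,x_n)$. All components are rational, and we write the nodes as $z_ez_{\bar e}=\varpi^{\ell_e}t_e$ with units $t_e$. The Schottky uniformization $\Omega$ of $X$ has a formal model whose dual graph is the universal cover of $G$. The map $f$ lifts to an analytic function $u:\Omega\to K^\times$, and $\omega:=f^*(dz/z)=du/u$.

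Let $h(v)$ and $\lambda(v)$ be the valuations of $u$ and $\omega$ along a component $v$. Let $u_v$ and $\omega_v$ be the reductions of $\varpi^{-h(v)}u$ and $\varpi^{-\lambda(v)}\omega$. Deck transformations multiply $u$ by powers of $q=\varpi^\tau$, so these reductions depend only on the image of $v$ in $G$. On the annulus of an edge $e$ at $v$ neither $u$ nor $\omega$ has zeros. Hence their Laurent series have dominant terms
$$\varpi^{h(v)}b_ez_e^{\alpha_e}\qquad\text{and}\qquad\varpi^{\lambda(v)}c_ez_e^{\kappa_e}\,dz_e/z_e$$
with units $b_e,c_e$. This gives the divisors of $u_v$ and $\omega_v$. Their degrees show that $\alpha$ is a flow and that the equation in i) holds. Substituting $z_e=\varpi^{\ell_e}t_e/z_{\bar e}$ yields (2), and shows that $h$ and $\lambda$ have slopes $\alpha_e$ and $\kappa_e$.

The coefficient of $dz_e/z_e$ in $du/u$ is $\alpha_e$, which gives ii) and the residues of $\omega_v$. The values of $u$ above the $x_i$ lie in $q^{\mathbb Z}$, which gives iii) and $u_v(x_i)=1$.

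Finally let $z\in K^\times$ have a valuation not congruent modulo $\tau$ to any $h(v)$. Every point of an edge $e$ at which $h\equiv\operatorname{val}(z)$ contributes $|\alpha_e|$ preimages of $z$ in $X$, and there are no others. This shows $|\alpha_e|\le d$, and integration over $\mathbb R/\tau\mathbb Z$ gives the formula for $d\tau$. $\square$

A *marked* origami of type $T$ is a $p$-adic origami with an isomorphism from its type to $T$. An automorphism which acts trivially on the graph acts trivially on the stable reduction and is therefore trivial. So the weighted number of origamis of type $T$ is the number of marked ones divided by $|\mathrm{Aut}\,T|$.

## 3. Glueing

We now reverse this construction. The functions $u_v$ may be constant, or inseparable of any degree, so we cannot lift the covering component by component. Instead we lift the function and the differential separately and then impose $\omega=du/u$. It turns out that the number of equations needed is the number of unknowns.

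**Theorem 3.1.** *Let $T$ be a type and $\xi$ an isolated point of $\mathcal G(T)$ whose local ring has length $l$. Then there are exactly $l$ marked origamis of type $T$ with reduction $\xi$.*

*Proof.* Let $\mathsf v$ and $\mathsf e$ be the numbers of vertices and of unoriented edges of $G$, so that $\mathsf e=\mathsf v+g-1$. We proceed in five steps.

*Step 1: A family of curves.* Choose an affine étale chart $\operatorname{Spec}R$ of $\overline{\mathcal M}_{g,n}$ over $\mathcal O$ at the stable curve underlying $\xi$. We may assume that the nodes of the universal curve are étale locally $z_ez_{\bar e}=s_e$, where the $s_e$ are part of a coordinate system. Let $A$ be the $p$-adic completion of
$$R[t_e^{\pm1},\,y_v^{\pm1},\,y_v'^{\,\pm1}]\big/(s_e-\varpi^{\ell_e}t_e).$$
The formal scheme $\operatorname{Spf}A$ is smooth over $\mathcal O$ of relative dimension
$$\rho=3g-3+n+2\mathsf v .$$
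We will shrink it freely. Let $\mathcal X$ be the formal stable curve over $A$, and $\tilde{\mathcal X}$ its covering belonging to the universal cover of $G$.

Put $\delta=\min\ell_e$. Modulo $\varpi^\delta$ the curve $\tilde{\mathcal X}$ is a tree of projective lines glued along sections. Hence its structure sheaf has $H^0=A/\varpi^\delta$ and $H^1=0$. By successive approximation the global functions on $\tilde{\mathcal X}$ are the elements of $A$, and a line bundle is trivial if it is trivial modulo $\varpi^\delta$.

*Step 2: A function and a differential.* Let $h$ be the function on the vertices of the universal cover which has slopes $\alpha_e$ and vanishes at one lift of the first leg. Let $\mathcal I(h)\subset\mathcal O_{\tilde{\mathcal X}}[1/p]$ be the invertible sheaf generated by $\varpi^{h(v)}$ on the smooth part of the component $v$, and by
$$\varpi^{h(v)}z_e^{\alpha_e}=t_e^{\alpha_e}\,\varpi^{h(w)}z_{\bar e}^{\alpha_{\bar e}}$$
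near the node of an edge $e$ from $v$ to $w$. Define $\mathcal I(\lambda)$ in the same way. The bundles
$$\mathcal I(h)\qquad\text{and}\qquad\mathcal I(\lambda)\otimes\omega_{\tilde{\mathcal X}/A}\Big(-\sum m_ix_i\Big)$$
have degree zero on every component, by the flow condition and by i). There are finitely many components up to deck transformations. So after shrinking both bundles are trivial on each component modulo $\varpi^\delta$, hence on the tree, hence on $\tilde{\mathcal X}$. Let $u^\circ$ and $\sigma^\circ$ be generators.

Choose a lift of each vertex $v$ of $G$. Near the corresponding component, including its nodes, put
$$U_v=y_vu^\circ,\qquad\sigma_v=y_v'\sigma^\circ .$$
A deck transformation multiplies $\sigma^\circ$ by an element of $A^\times$. By iii) it multiplies $u^\circ$ by an element of $q^{\mathbb Z}A^\times$. So there are $\chi_e,\psi_e,\psi_i\in A^\times$ such that on the annulus of an edge $e$ from $v$ to $w$, and at a leg $i$ of $v$,
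$$\sigma_w=\chi_e\sigma_v,\qquad U_w\in q^{\mathbb Z}\psi_eU_v,\qquad U_v(x_i)\in q^{\mathbb Z}\psi_i .$$

Let $\operatorname{Res}_e\sigma_v$ be the coefficient of $dz_e/z_e$ in the Laurent expansion of $\sigma_v$, and put $\Lambda_e=\max(\lambda(v),\lambda(w))$. Reading the expansion at the end of larger level shows that this residue lies in $\varpi^{\Lambda_e}A$. Together with ii) we get
$$r_e:=\varpi^{-\Lambda_e}(\operatorname{Res}_e\sigma_v-\alpha_e)\in A .$$
Let $J$ be the ideal generated by all $\psi_e-1$, $\psi_i-1$, $\chi_e-1$ and $r_e$. The scheme $\operatorname{Spec}(A\otimes k)$ is étale over the smooth scheme described after Definition 2.3, and $J$ reduces to the ideal of $\mathcal G(T)$. After shrinking, $(A/J)\otimes k$ is therefore the local ring of $\mathcal G(T)$ at $\xi$.

*Step 3: The ideal $J$ has $\rho$ generators.* From $\operatorname{Res}_{\bar e}\sigma_w=-\chi_e\operatorname{Res}_e\sigma_v$ we get
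$$r_{\bar e}=-\chi_er_e-(\chi_e-1)\,\varpi^{-\Lambda_e}\alpha_e .$$
Thus two of the three elements $r_e$, $r_{\bar e}$, $\chi_e-1$ suffice. If $\kappa_e<0$ we keep $r_e$ and $\chi_e-1$. If $\kappa_e=0$, then $\varpi^{-\Lambda_e}\alpha_e$ is a unit and we keep $r_e$ and $r_{\bar e}$. This leaves $3\mathsf e+n$ generators, among them all $r_e$ with $\kappa_e\le0$.

The residue theorem gives $\sum_{e\text{ at }v}\operatorname{Res}_e\sigma_v=0$. It suffices to check this at the $K$-valued points of $A$, where $\sigma_v$ is holomorphic on a projective line minus discs. As $\alpha$ is a flow, it follows that
$$\sum_{e\text{ at }v,\ \kappa_e\le0}r_e=-\sum_{e\text{ at }v,\ \kappa_e>0}\varpi^{\kappa_e\ell_e}r_e\ \in\ \varpi^\delta J .$$
The sum on the left is not empty, by i), and different vertices involve different generators. By Nakayama's lemma we can omit one generator for each vertex. There remain $3\mathsf e+n-\mathsf v=\rho$.

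*Step 4: The solutions are the origamis.* The $\rho$ generators cut out an isolated point in a smooth $k$-scheme of dimension $\rho$, so there they form a regular sequence. By [EGA, 11.3.8] the algebra $B=A/J$ is flat modulo every power of $p$. It is also finite modulo $p^j$, because $B\otimes k$ is finite and the maximal ideal of $\mathcal O/p^j$ consists of nilpotent elements. Hence $B$ is a free $\mathcal O$-module of rank $l$.

An $\mathcal O$-valued point of $B$ gives a pointed Mumford curve $X$. The $U_v$ glue to an analytic, hence algebraic, map $f:X\to E$ with $f(x_i)=0$. The $\sigma_v$ glue to a differential $\sigma$ with divisor $\sum m_ix_i$. Both $\sigma$ and $f^*(dz/z)$ have residue $\alpha_e$ on each annulus.

A nonzero holomorphic differential on $X$ has a nonzero residue on some annulus. Indeed, a multiple of it reduces to a nonzero section of the dualizing sheaf, and this has a simple pole on some rational component. Therefore $\sigma=f^*(dz/z)$, and we have a marked origami with reduction $\xi$.

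Conversely, the stable model of such an origami determines a unique point of the chart with the given specialization, and hence the $t_e$. The function $u$ and the differential $du/u$ then determine the $y_v$ and $y'_v$, and all generators of $J$ vanish. This is a bijection.

*Step 5: The solutions are simple.* Consider a point of $B\otimes K$ with values in $K[\epsilon]/(\epsilon^2)$. As in Step 4 it gives a first order deformation of $(X,x_i,f)$ in which $f(x_i)=0$ and $f^*(dz/z)$ has divisor $\sum m_ix_i$. Since $K$ has characteristic zero, the deformed map is $w\mapsto w^{m_i+1}$ in suitable coordinates at $x_i$, and it is étale elsewhere. Such a deformation is trivial, because it is locally trivial in a unique way. The chart is étale and $f$ determines the $y_v,y'_v$, so our point is constant. Thus $B\otimes K$ is reduced and has exactly $l$ points. $\square$

## 4. Properties of the components

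We call the legs at a vertex $v$ and the edges at $v$ with $\kappa_e>0$ the *exits* of $v$. The other edges at $v$ are the poles of $\omega_v$. We call $v$ *exact* if $a_e=0$ for all edges at $v$. Let $Z_v$ be the scheme of pointed lines with a differential $\omega_v$ having the prescribed divisor and residues.

The next lemma is an algebraic form of the period coordinates on strata of differentials. For related results in characteristic $p$ see [A1] and [A2].

**Lemma 4.1.** *Let $v$ have $s\ge1$ exits, and let the characteristic be zero or larger than the sum of the pole orders of $\omega_v$. Then $Z_v$ is empty or smooth of dimension $s-1$. If $v$ is exact and $Z_v\neq\emptyset$, then $s\geq2$.*

*Proof.* If there are $b$ poles, the pointed lines with a differential of the given divisor form a smooth scheme of dimension $s+b-2$. The residues impose $b-1$ equations. So it suffices to show that the tangent spaces of $Z_v$ have dimension at most $s-1$.

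Choose a coordinate in which $\infty$ is not a marked point. A tangent vector is given by a variation $\dot\omega$ of $\omega=\omega_v$ and displacements $\dot P$ of the marked points. The form $\dot\omega$ has no residues, and its pole orders exceed those of $\omega$ by at most one. By the assumption on the characteristic, termwise integration of its partial fractions gives $\dot\omega=dF$, where the pole orders of $F$ are at most those of $\omega$.

To each exit $P$ attach the number $F(P)+\omega(\dot P)$. Up to a common constant these $s$ numbers are unchanged by infinitesimal automorphisms of the line. Suppose that they all vanish. At a zero of $\omega$ of order $m\ge1$ the form $\dot\omega$ vanishes to order at least $m-1$, so $F$ vanishes to order at least $m$. Hence $F/\omega$ is a regular vector field, and by the corresponding automorphism we can arrange $F=0$. Then $\dot P=0$ at all zeros and poles, because their orders are invertible. At the remaining exits $\dot P=0$ because $\omega(\dot P)=0$. So the tangent space embeds in a space of dimension $s-1$.

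If $v$ is exact, then $\mathbb G_m$ acts freely on $Z_v$ by scaling $\omega_v$. This gives the last claim. $\square$

We will sum over flows with the following remark.

**Lemma 4.2.** *Let $W$ be a bounded function on $\mathbb R^g$ with compact support which is continuous almost everywhere. Let $\varepsilon$ be a bounded locally constant function on $\mathbb Z_p^g\setminus\{0\}$. Then*
$$\lim_{D\to\infty}D^{-g}\sum_{0\ne\alpha\in\mathbb Z^g}W(\alpha/D)\,\varepsilon(\alpha)=\int_{\mathbb R^g}W\cdot\int_{\mathbb Z_p^g}\varepsilon ,$$
*where $\mathbb Z_p^g$ has Haar measure one.*

*Proof.* The subgroup $p^j\mathbb Z_p^g$ contributes $O(p^{-jg})$ to both sides. Its complement is a finite union of residue classes on which $\varepsilon$ is constant, and on each of them the sum is a Riemann sum. $\square$

## 5. The proportion of $p$-adic origamis

We use two families of types. The first exists for every odd prime. Its local degrees are divisible by powers of $p$ up to $p^{g-1}$.

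**Proposition 5.1.** *For odd $p$ there is $c(\mu,p)>0$, independent of $q$, with $M(D)\geq c(\mu,p)D^{2g+n-1}$ for all large $D$.*

*Proof.* Choose positive integers $w_1,\dots,w_g$ with $\operatorname{val}(w_j)=j-1$. Take vertices $v_1,\dots,v_g$ with $\lambda(v_j)=j-1$. Attach to $v_j$ a loop with flow $w_j$ and length $\tau/w_j$. Join $v_j$ to $v_{j+1}$ by an edge of length $1/(2j-1)$, and put all legs at $v_g$. This is a type $T$ without automorphisms, and by (3) its degree is $\sum w_j$.

On each component let the loop join $0$ to $\infty$, so that $u_{v_j}$ is a multiple of $z^{w_j}$. Let $a_j\ne0$ be the prescribed residue at $0$. On the first component $\omega_{v_1}=a_1\,dz/z$. On the others put the edge to $v_{j-1}$ at $z=1$. The residue at $\infty$ gives
$$\omega_{v_j}=a_j\Big(\frac{z-\zeta_j}{z-1}\Big)^{2j-2}\frac{dz}z\quad(1<j<g),\qquad
\omega_{v_g}=a_g\frac{\prod(z-x_i)^{m_i}}{(z-1)^{2g-2}}\,\frac{dz}z .$$
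The residue at $0$ and the values of $u_{v_g}$ at the legs give the equations
$$\zeta_j^{2j-2}=1,\qquad\prod x_i^{m_i}=1,\qquad (x_i/x_1)^{w_g}=1 .$$
The residues at $1$ then vanish automatically. On the $j$-th separating edge, (2) prescribes $t_e^{2j-1}$ and determines $u_{v_j}$ from $u_{v_{j+1}}$. On the $j$-th loop it prescribes $t_e^{w_j}$. Hence $\mathcal G(T)$ is finite.

Let $w_j'=w_j/p^{j-1}$ and assume $w'_g>2n$. We take all $\zeta_j=-1$. There are at least $(w_g'-2n)^{n-1}$ choices of $w_g'$-th roots of unity $x_i/x_1$ for which the squares $x_i^2$ are distinct. For each of them $\prod x_i^{m_i}=1$ has a pair of solutions $\pm(x_1,\dots,x_n)$, and in at least one of the two no coordinate equals $1$. So $\mathcal G(T)$ has at least
$$w_1'\cdots w_g'\,(w_g'-2n)^{n-1}$$
points, and each of them lifts by Theorem 3.1. Summing over all $w_j$ between $D/(2g)$ and $D/g$ proves the claim. $\square$

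This constant tends to zero as $p$ grows. The second family takes over for large $p$. Call a graph *simple* if it has no separating edge and has $n$ vertices, the $i$-th of which carries the $i$-th leg and $m_i+2$ edges. Such a graph has $g+n-1$ edges; loops and multiple edges are allowed. For $\alpha\in H\otimes\mathbb R$ put
$$W(\alpha)=\prod_e|\alpha_e|\cdot\#\Big\{(h_e):h_e\in\mathbb Z_{>0},\ \sum h_e|\alpha_e|\le1\Big\},$$
with $W(\alpha)=0$ if some $\alpha_e$ vanishes. Then $0\le W\le1$, the hypotheses of Lemma 4.2 hold, and
$$I_G:=|\mathrm{Aut}\,G|^{-1}\int W>0 .$$
For a nowhere vanishing $a\in H\otimes\mathbb F_p$ let $\nu(a)$ be the length of $\prod_vZ_v$, formed with all $\kappa_e=0$ and residues $a_e$. For the other $a$ put $\nu(a)=0$.

**Proposition 5.2.** *Let $G$ be simple, and assume that $p>2g$ or that all $m_i$ equal $1$. Then the number of $p$-adic origamis with graph $G$ and degree at most $D$ is*
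$$\Big(\frac{1}{p^g-1}\sum_{a\in H\otimes\mathbb F_p}\nu(a)+o(1)\Big)\,I_G\,D^{2g+n-1}.$$

*Proof.* Condition i) says $\sum_{e\text{ at }v}\kappa_e=0$, so $\lambda$ is constant by the maximum principle. Condition ii) then says that all $\alpha_e$ have valuation $\lambda$. Since every vertex has a leg, iii) says $\ell_e=h_e\tau/|\alpha_e|$ with positive integers $h_e$. The degree is $\sum h_e|\alpha_e|$.

For $p>2g$ each $Z_v$ is finite by Lemma 4.1. If $m_i=1$, then $Z_v$ is one reduced point for every $p$, because three nonzero residues at $0,1,\infty$ determine $\omega_v$ and its zero. In both cases $u_v$ is determined by its value at the leg. The first equation in (2) follows from the residue conditions, and the second prescribes $t_e^{\alpha_e}$. So $\mathcal G(T)$ is finite of length $\nu(a)\prod|\alpha_e|$, where $a$ is the class of $p^{-\lambda}\alpha$. Here we use that $Z_v$ does not change when all residues are multiplied by a common factor.

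Now apply Theorem 3.1 and Lemma 4.2, with $\varepsilon(\alpha)=\nu(a)$ for the class $a$ of $\alpha$ divided by the largest possible power of $p$. $\square$

**Theorem 5.3.** *For every $\mu$ there is a constant $c(\mu)>0$ such that for every odd prime $p$ and every Tate curve*
$$\liminf_{D\to\infty}M(D)/N(D)\geq c(\mu).$$

*Proof.* By (1) and Proposition 5.1 it suffices to find a bound valid for all large $p$.

By Naveh [Na], some translation surface with zeros of orders $\mu$ is a union of $g+n-1$ parallel cylinders. The dual graph $G$ of their core curves has at most $n$ vertices and Betti number at most $g$. Counting edges shows that both bounds are attained. So the complementary pieces are planar and contain one zero each. The circumferences form a nowhere vanishing real flow, hence $G$ is simple. Extending the cylinders to infinity turns each piece into a differential on $\mathbb P^1(\mathbb C)$ with simple poles and one zero.

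Consider the scheme of finite type over $\mathbb Z$ which consists of a nowhere vanishing flow $a$ and a point of $\prod Z_v$ with residues $a$. We have just seen that it has a complex point. By the count of equations in Lemma 4.1 its components over $\mathbb C$ have dimension at least $g$, and by that lemma their fibres over $H\otimes\mathbb C$ are finite. So the projection to the space of flows is dominant.

By Chevalley's theorem there is a nonzero polynomial $P$ with integer coefficients such that the fibre over $a$ is nonempty whenever $P(a)\ne0$, in any characteristic. For large $p$ we therefore have $\nu(a)\geq1$ for at least half of all $a\in H\otimes\mathbb F_p$. Proposition 5.2 gives the lower bound $I_G/(2c_\mu)$. $\square$

For $\mu=(1,\dots,1)$ the simple graphs are the connected cubic graphs without separating edges, with a leg added at each vertex. Let $F_G(p)$ be the number of nowhere vanishing flows on $G$ with values in $\mathbb F_p$. This is the value at $p$ of the flow polynomial.

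**Corollary 5.4.** *Let $\mu=(1,\dots,1)$, let $G$ be simple and let $p$ be any prime.*

a) *Among origamis of degree at most $D$, the number of $p$-adic ones with graph $G$, divided by the number of square-tiled surfaces whose horizontal cylinders have dual graph $G$, tends to $F_G(p)/(p^g-1)$.*

b) *If $p\geq7$, then $G$ occurs with any prescribed positive edge lengths in $\tau\mathbb Q$.*

c) *All simple graphs of all genera occur for $p=5$ if and only if Tutte's 5-flow conjecture is true.*

*Proof.* Here $\nu(a)=1$ for every nowhere vanishing $a$. A square-tiled surface with graph $G$ is given by the signed circumferences $\alpha_e$, the heights $h_e$ and one of $\prod|\alpha_e|$ choices of twists. So there are asymptotically $I_GD^{2g+n-1}$ of them, which proves a).

By the proof of Proposition 5.2 the graph occurs if and only if $F_G(p)>0$. Multiplying the flow by a suitable integer then satisfies iii) for any lengths in $\tau\mathbb Q$. By Seymour [Se] every graph without separating edges has a flow with $0<|\alpha_e|\le5$, which gives b). Tutte's conjecture is known to be equivalent to $F_G(5)>0$ for all such cubic graphs, which gives c). $\square$

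In this situation we can also name the complex origami-curves involved. Fix an isomorphism $\mathbb C\cong\mathbb C_p$.

**Corollary 5.5.** *Let $O$ be a square-tiled surface with simple zeros and $3g-3$ horizontal cylinders, whose circumferences all have the same $p$-adic valuation. Then the origami-curve of $O$ contains a $p$-adic origami over every Tate curve.*

*Proof.* Let $G$ be the graph of $O$ and $d$ its degree. As $q$ varies, the origamis of degree $d$ form a finite étale covering $Y$ of the Berkovich disc $0<|q|<1$. Let $U\subset Y$ be the set of $p$-adic origamis with graph $G$. Their stable reductions are finitely many closed points of $\overline{\mathcal M}_{g,n}$ over $\overline{\mathbb F}_p$, and $U$ is the preimage of these points under reduction. So $U$ is open.

The count in the proof of Proposition 5.2 holds for every $K$ and does not depend on $q$. Thus $U$ has the same degree over all points of the disc. It is therefore a union of connected components of $Y$, each of which maps onto the disc.

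The horizontal direction of $O$ defines a branch of its origami-curve over $q=0$. The limit curve has graph $G$. Each component has nodes $0,1,\infty$, with flows $\alpha_0,\alpha_1,-\alpha_0-\alpha_1$, and marked point $\alpha_0/(\alpha_0+\alpha_1)$. By hypothesis these four points stay distinct modulo $p$. Hence the branch lies in $U$ for small $|q|$, and so does its whole component. $\square$

## 6. Origamis with one ramification point

Now let $\mu=(2g-2)$, and let $v_0$ be the vertex with the leg. At every other vertex condition i) reads
$$\sum_{e\text{ at }v}\kappa_e=\#\{\text{edges at }v\}-2>0 . \tag{4}$$
So every vertex is joined to $v_0$ by a path along which $\lambda$ increases strictly, and $v_0$ is the only vertex of maximal level.

Summing (4) over the vertices below a given level shows that the positive slopes of the edges crossing this level add up to at most $2g-2$. In particular $|\kappa_e|\le2g-2$. It also follows that each $\omega_v$ has at most $2g-2$ zeros and $2g$ poles, counted with multiplicity. Thus Lemma 4.1 applies for $p>2g$.

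Put $\Delta_{v_0}=1$. For another vertex $v$ with a single exit $e$ put $\Delta_v=\kappa_e$. For a vertex with two exits $e,e'$ put
$$\Delta_v=|\alpha_e\kappa_{e'}-\alpha_{e'}\kappa_e| .$$

**Lemma 6.1.** *Suppose that each vertex $v$ satisfies one of the following conditions:*

- *it has one exit, and $Z_v$ is finite of length $n_v$;*
- *it is exact with two exits, $\Delta_v\neq0$, and $Z_v/\mathbb G_m$ is finite of length $n_v$.*

*Then the number of marked origamis of type $T$ is*
$$\prod_vn_v\Delta_v\cdot\prod_{\kappa_e=0}|\alpha_e| . \tag{5}$$

*Proof.* We solve the equations of $\mathcal G(T)$ in order of decreasing level. At $v_0$ the leg determines $u_{v_0}$. At a vertex with a single exit $e$, the equations (2) prescribe $t_e^{\kappa_e}$ and then determine $u_v$. At a vertex with two exits they determine the scales of $\omega_v$ and $u_v$, and they prescribe $t_e^{\kappa_e}t_{e'}^{-\kappa_{e'}}$ and $t_e^{\alpha_e}t_{e'}^{-\alpha_{e'}}$. So each step is finite and flat of degree $n_v\Delta_v$. On an edge with $\kappa_e=0$ only $t_e^{\alpha_e}$ is prescribed. Hence $\mathcal G(T)$ is finite of length (5), and Theorem 3.1 applies. $\square$

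The factor $\prod|\alpha_e|$ is the usual multiplicity of a tropical covering of a circle [BBBM]. The factors $\Delta_v$ come from the variation of the level.

The *blocks* of $G$ are the connected components which remain when the separating edges are removed. The *root* of a block is its vertex nearest to $v_0$. We call a type *short* if its non-separating edges have total length less than $1/(2g)$.

**Theorem 6.2.** *Let $\mu=(2g-2)$ and $p>2g$.*

a) *In a short type with $\mathcal G(T)\ne\emptyset$ the roots are the vertices with one exit, and all other vertices are exact. The edges with $\kappa_e=0$ are the loops at the roots. The level of a root is the minimum of $\operatorname{val}(\alpha_e)$ on its block. In particular these minima are finite and increase strictly from block to block towards $v_0$.*

b) *If moreover every exact vertex has two exits and $\Delta_v\neq0$, then the number of marked origamis of type $T$ is given by (5).*

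c) *For a fixed graph, only $o(D^g)$ flows belong to a $p$-adic origami of degree at most $D$ which is not covered by b).*

*Proof.* a) An increasing path from a vertex to $v_0$ passes through the root $r$ of its block. So the other vertices of the block have smaller level than $r$, and $r$ has one exit. By Lemma 4.1 it is not exact. Hence $\lambda(r)=\operatorname{val}(\alpha_e)$ for some edge $e$ of the block, and this is an integer.

As the type is short, the other vertices $v$ of the block satisfy $\lambda(r)-1<\lambda(v)<\lambda(r)$. Their levels are not integers, so they are exact. They have at least two exits by Lemma 4.1, and no edge of slope zero by ii). Condition ii) also gives $\operatorname{val}(\alpha_e)\geq\lambda(r)$ on the whole block.

b) This follows from Lemmas 4.1 and 6.1.

c) Fix $\eta>0$. We discard the $O(\eta D^g)$ flows with $|\alpha_e|\le\eta D$ on some non-separating edge. For the others, (3) shows that the type is short when $D$ is large. It also shows that the integers $\tau^{-1}\sum\alpha_e\ell_e$, taken along a basis of closed paths, are $O(1/\eta)$. So we may fix these integers and the slopes $\kappa_e$.

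Two increasing paths through the exits $e,e'$ of a vertex eventually meet. This gives a flow with $\alpha_e=1$ and $\alpha_{e'}=-1$, so $\Delta_v=0$ defines a proper hyperplane in $H\otimes\mathbb R$.

By a), the lengths of the non-separating edges are determined by one number for each loop and one for each exact vertex. On the other hand
$$g=\#\{\text{loops}\}+\sum_{v\text{ exact}}\big(\#\{\text{exits of }v\}-1\big).$$
If some vertex has three or more exits, these lengths thus depend on fewer than $g$ parameters. Together with the fixed integers they determine $\alpha$, because the form $\sum\ell_e\alpha_e^2$ is positive definite on $H$. So $\alpha$ lies in a fixed semialgebraic set of dimension less than $g$. This set and the hyperplanes contain $O(D^{g-1})$ flows with all $|\alpha_e|\le D$. $\square$

## 7. Genus two

Let $\mu=(2)$ and let $p$ be odd. In the first four of the following types the graph contains two circles. They have flows $w_1,w_2>0$ and lengths $h_i\tau/w_i$ with positive integers $h_i$, so the degree is $h_1w_1+h_2w_2$. We put $r=\operatorname{val}(w_2)-\operatorname{val}(w_1)$.

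**Theorem 7.1.** *The types of $p$-adic origamis with $\mu=(2)$, and the number of origamis of each type, are as follows.*

| | Graph | Condition | Number |
|---|---|---|---|
| I | two loops at $v_0$ | $\operatorname{val}(w_1)=\operatorname{val}(w_2)=\operatorname{val}(w_1\pm w_2)$ | $w_1w_2$ |
| II | a loop $w_1$ at $v_1$, an edge $v_1v_0$, a loop $w_2$ at $v_0$ | $r>0$ | $w_1w_2$ |
| III | a loop $w_1$ at $v_1$, an edge $v_1v_2$, two edges $v_2v_0$ of equal length | $h_2\tau<2rw_2$ | $2w_1w_2$ |
| IV | a loop $w_1$ at $v_1$, two edges $v_1v_0$ of equal length | $h_2\tau=2rw_2$ | $w_1(w_2+\max(w_1,w_2))$ |
| V | two edges $v_1v_2$ and a path $v_1v_0v_2$, with flows $\alpha_1,\alpha_2,\alpha_3$ | see below | $\lvert\alpha_1\alpha_2\rvert$ |

*The separating edge has length $r$ in II and $r-h_2\tau/(2w_2)$ in III. In V both edges at $v_0$ have length $s=\operatorname{val}(\alpha_3)-\operatorname{val}(\alpha_1)>0$, and $\alpha_1\ell_1\equiv\alpha_2\ell_2\equiv2s\alpha_3 \pmod\tau$.*

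*Proof.* At $v_0$ there are at least two edges, all slopes are at most zero, and $\sum(1-\kappa_e)=4$. Edges of slope zero at $v_0$ are loops. So the slopes are $(0,0,0,0)$, $(0,0,-1)$ or $(-1,-1)$.

The first case is the graph I. Put $x_1=\infty$ and let the loops join $1$ to $-1$ and $y$ to $y'$, with residues $\pm a_1$ and $\pm a_2$. A double zero at $\infty$ means
$$2a_1+a_2(y-y')=0,\qquad y^2=y'^2 .$$
Thus $y=-y'=-a_1/a_2$. The four points are distinct if and only if $a_1\ne\pm a_2$, and then $Z_{v_0}$ is one reduced point.

In the second case the rest of the graph is a vertex with a loop, which is II. Here $\omega_{v_0}=a_2\big(\frac{z-x_1}{z-1}\big)^2dz/z$ with $x_1^2=1$ and $x_1\neq1$. Again this is one reduced point.

In the third case $\omega_{v_0}=c(z-1)^2dz/z^2$ has residue $-2c\neq0$ at $0$, which determines $c$. So the flow through $v_0$ has valuation $\lambda(v_0)$, and the two edges do not separate. The rest is a stable graph of genus one with two loose ends. There are three of these, giving III, IV and V. The slopes follow from (4), and the conditions on the lengths from ii) and iii).

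In II, III and V the vertices other than $v_0$ have three edges. Their $Z_v$ is a reduced point, except at $v_2$ in III. There $\omega_{v_2}=c\,dz$ with arbitrary $c\ne0$, and $\Delta_{v_2}=2w_2$. So Lemma 6.1 gives the numbers for I, II, III and V.

In IV let the exits of $v_1$ be $1$ and $y$. Then
$$\omega_{v_1}=a_1\frac{dz}z,\qquad u_{v_1}=b\,z^{w_1}\Big(\frac{z-1}{z-y}\Big)^{w_2}.$$
In the parameters $z-1$ and $z/y-1$, the first equation of (2) makes the $t_e$ of both exits constant. The second determines $b$ and prescribes a nonzero value for $y^{w_1-w_2}(y-1)^{2w_2}$. This function has degree $w_2+\max(w_1,w_2)$, and it has zeros or poles at $0,1,\infty$ because $w_1\ne w_2$. The loop contributes the factor $w_1$, and Theorem 3.1 gives the stated number. None of the five types has a nontrivial automorphism. $\square$

**Theorem 7.2.** *Let $\mu=(2)$ and let $p$ be odd. For every Tate curve*
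$$\lim_{D\to\infty}\frac{M(D)}{N(D)}=\frac59\cdot\frac{p+3}{p+1}.$$

*Proof.* By (3) each flow accounts for $O(D^2)$ origamis of degree at most $D$. In I, II and III there are at most $D/w_i$ choices of $h_i$. In IV the value $h_2$ is determined. In V there are at most $2D/|\alpha_i|$ choices of $\ell_i$ for $i=1,2$.

In IV and V the edges at $v_0$ have length at least one, so their flow is at most $\sqrt{D\tau}$ in absolute value. The same bound holds for $w_2$ if $r>0$ and $h_2w_2\le D$ but the inequality in III fails. There are $O(D^{3/2})$ such flows. Hence
$$M(D)=\sum_{h_1w_1+h_2w_2\le D}\varepsilon(w_1,w_2)\,w_1w_2+O(D^{7/2}).$$
Here $\varepsilon=\frac12$ under the condition of I, whose loops are not ordered. We have $\varepsilon=1+2=3$ if $r>0$, and $\varepsilon=0$ otherwise.

The function $\varepsilon$ depends only on the reduction of $(w_1:w_2)$ in $\mathbb P^1(\mathbb F_p)$. It equals $\frac12$ at $p-3$ points and $3$ at one point, so its mean is $\frac{p+3}{2(p+1)}$. The integral of $w_1w_2$ over the triangle $w_i>0$, $h_1w_1+h_2w_2\le1$ is $1/(24h_1^2h_2^2)$. Lemma 4.2 now gives
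$$M(D)\sim\frac{p+3}{2(p+1)}\cdot\frac{\zeta(2)^2}{24}\,D^4=\frac{p+3}{p+1}\cdot\frac{\pi^4}{1728}\,D^4 .$$
Division by (1) finishes the proof. $\square$

**Example 7.3.** There are three origamis of degree three. For $p\geq5$ two of them are $p$-adic origamis, of type I with flows $1$ and $2$. For $p=3$ only type V is possible, with $\alpha=(1,2,-3)$ and $\ell_1=2\ell_2=\tau-6$. So there are two $3$-adic origamis if $\tau>6$ and none if $\tau\le6$.

This can be checked with equations. The Jacobian of $X$ is isogenous to a product $E\times E'$, and $X$ is a Mumford curve exactly if $j(E')$ is not integral. By [BS, Lemma 12]
$$(j(E')-432)^3=729\,j(E)\,j(E').$$
We have $\operatorname{val}j(E)=-\tau$ and $729=3^6$. The Newton polygon shows two non-integral roots if $p\geq5$, or if $p=3$ and $\tau>6$. It shows none if $p=3$ and $\tau\le6$.

## 8. When the reduction is not enough

Theorem 3.1 says nothing about components of $\mathcal G(T)$ of positive dimension. They can arise when $\Delta_v=0$ at an exact vertex, or when two ramification points lie on a component on which $u_v$ is constant. The number of lifts then depends on terms of the equations which vanish modulo the maximal ideal.

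For $\mu=(2)$ and odd $p$ there are no such components, and this is why we obtain a limit. For $\mu=(2g-2)$ and $p>2g$, Theorem 6.2 confines them to a set of flows of density zero, but we have no sufficient bound for the number of origamis with such a flow. We expect that $M(D)/N(D)$ converges for every $\mu$ and every $p$ to a limit independent of $q$. Apart from Theorem 7.2 this remains open, as does the positivity of the lower limit for $p=2$.
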